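\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\TT}{\mathrm{TT}}
\setlist{nosep}
\title{A short construction of complete metrics of constant positive scalar curvature on punctured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
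\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be closed and connected with positive Yamabe constant, and let $\Lambda\subset M$ be a finite set of at least two points. Chen and Ma recently proved that $M\setminus\Lambda$ carries a complete conformal metric of scalar curvature $n(n-1)$. We give a short proof. At each puncture we attach a finite tower of bubbles to an approximate Yamabe minimizer. We balance the towers by a Pohozaev identity and a saddle point argument, and then let their height tend to infinity. The proof uses no linear theory of Delaunay ends. The positive mass theorem enters only through the classical solution of the Yamabe problem.
\end{abstract}

\section{Introduction}

Remove a finite set $\Lambda$ from a smooth closed connected Riemannian manifold $(M^n,g)$, $n\ge3$. The singular Yamabe problem of positive type is to find a complete metric $u^{4/(n-2)}g$ of scalar curvature $n(n-1)$ on what remains. Thus $u>0$ must solve
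\begin{equation}\label{eq:yamabe}
-\frac{4(n-1)}{n-2}\Delta_gu+R_gu=n(n-1)u^{(n+2)/(n-2)}
\end{equation}
on $M\setminus\Lambda$ and must blow up fast enough at $\Lambda$.

For empty $\Lambda$ this is the Yamabe problem, whose solution was completed by Aubin \cite{Aubin} and Schoen \cite{Schoen84}; see \cite{LP}. On the round sphere a single puncture is impossible, by the classification of Caffarelli, Gidas and Spruck \cite{CGS}. Schoen \cite{Schoen88} obtained any larger finite number of punctures from infinite chains of almost round spheres. Mazzeo and Pacard \cite{MP} gave a second proof by attaching Delaunay ends, and Li and Zhang \cite{LZ} recently treated closed sets of Hausdorff dimension less than $(n-2)/2$. On other manifolds, Byde \cite{Byde} allowed punctures near which $g$ is conformally flat. Silva Santos \cite{Santos} allowed punctures at which the Weyl tensor vanishes to high order, starting from a nondegenerate metric of constant scalar curvature.

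The general case, conjectured by Schoen, is a theorem of Chen and Ma \cite{CM}. They match a small sum of Green functions with perturbed Delaunay ends and estimate two derivatives of a renormalized action. Their proof distinguishes three kinds of punctures, one of which requires the positive mass theorem in all dimensions \cite{KWW}. Han, Jiang, Wang, Xiong and Zhang announced in \cite{HI,HII} a construction with Fowler asymptotics for every nonempty finite set in a nonround conformal class. According to \cite{Konig}, they have since carried it out with prescribed ratios of the necksizes. We have not seen that paper, and we do not address such asymptotics.

We give a new proof of the following result, which contains \cite[Theorem 1.1]{CM}.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$, $n\ge3$, be smooth, closed and connected with $Y(M,[g])>0$, and let $\Lambda=\{p_1,\dots,p_k\}$ consist of $k\ge2$ points. Then \eqref{eq:yamabe} has a smooth solution on $M\setminus\Lambda$ with
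$$
C^{-1}\le \dist_g(\cdot,\Lambda)^{(n-2)/2}\,u\le C.
$$
In particular $u^{4/(n-2)}g$ is geodesically complete. If $(M,[g])$ is not the round sphere, the same holds for $k=1$.
\end{theorem}

Three choices make the proof short. First, we build on the Yamabe minimizers instead of on Green functions. A bubble of width $\lambda$ interacts with such a background at order $\lambda^{(n-2)/2}$, while a term of degree $d$ in the metric contributes at order $\lambda^{2d}$. Only degrees $d\le(n-2)/4$ therefore matter. The mass and the logarithmic case $d=(n-2)/2$ never appear, and conformal normal coordinates are not needed. We do not assume that the minimizers are nondegenerate or isolated.

Second, we use finite towers of bubbles, placed so that all leading terms of the action have one common size $\eps^2$. In cylindrical coordinates, an unweighted estimate $o(\eps)$ for the correction then suffices for everything, including completeness. The action is finite, and no Cauchy data are matched.

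Third, we use the gaps between consecutive bubbles as variables. The derivative of the action with respect to a gap is a Pohozaev flux, so errors do not accumulate along a tower. A retraction argument gives a critical point from first derivatives alone.

Several ingredients come from earlier work. Balancing chains of bubbles by Pohozaev identities goes back to \cite{Schoen88}. Towers were treated by Lyapunov--Schmidt reduction in \cite{ADGW,MPV}, among others. The competition between a background solution and the Weyl term appears in Robert and V\'etois \cite{RV}. The second order energy of a bubble in a perturbed metric was studied by Ambrosetti and Malchiodi \cite{AM} and Brendle \cite{Brendle}. Our proof of its sign follows \cite[Lemma 7.1]{CM}, and our coordinates for the bubbles correspond to the phase and center in \cite[Section 6]{CM}. Lemma~\ref{lem:milnor} adapts an argument of Milnor \cite[Section 3]{Milnor}, and Lemma~\ref{lem:saddle} is an instance of Wa\.zewski's principle \cite{Waz}. No result of \cite{CM} is assumed, nor is the case of the sphere.

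Section~\ref{sec:background} constructs the backgrounds and the cylindrical ends, and Section~\ref{sec:bubbles} computes the effect of the metric on one bubble. In Section~\ref{sec:projected} we solve the equation up to a finite-dimensional error. Section~\ref{sec:action} estimates the derivatives of the action. In Section~\ref{sec:reduction} we choose the parameters and pass to the limit.

\section{Background solutions and cylindrical ends}\label{sec:background}

Set $a=(n-2)/2$, $p=(n+2)/(n-2)$, $c_n=(n-2)/(4(n-1))$, $\omega=|\Sph^{n-1}|$, and
$$
P=-\Delta_g+c_nR_g,\qquad f(u)=a(a+1)u_+^p,\qquad
I_g(u)=\frac12\int\bigl(|\nabla u|^2+c_nR_gu^2-a^2u_+^{p+1}\bigr).
$$
For $u>0$, equation \eqref{eq:yamabe} reads $Pu=f(u)$. When $g$ is replaced by $\sigma^{2/a}g$, we replace a function $u$ by $\sigma^{-1}u$ and a source $\psi$ by $\sigma^{-p}\psi$, keeping their names. This preserves the equation $Pu-f(u)=\psi$, the action $I$, and the pairing $\int u\psi$. The symbol $\perp$ refers to this pairing.

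The twice punctured sphere is conformal to $\cC=\R\times\Sph^{n-1}$ with the product metric $\gamma=dt^2+d\theta^2$, and $\frac{n-2}n\gamma$ proves the theorem in that case. So we assume that either $(M,[g])$ is not round and $k\ge1$, or $(M,g)$ is the unit sphere and $k\ge3$.

\begin{lemma}\label{lem:background}
There is a nonempty compact manifold $\cZ$, possibly with boundary, of smooth positive functions on $M$. There are also finite-dimensional spaces $V_z$ of smooth sources, depending smoothly on $z\in\cZ$ and supported in a fixed compact subset of $M\setminus\Lambda$. They have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi_z:=Pz-f(z)\in V_z$, and the pairing of $T_z\cZ$ with $V_z$ is nondegenerate.
\item If $\phi\in H^1(M)$, $\phi\perp V_z$ and $(P-f'(z))\phi\in V_z$, then $\phi=0$.
\item Let $\partial_{\mathbf n}$ be a suitable outward derivative along $\partial\cZ$. In the nonround case $\partial_{\mathbf n}I>0$. In the round case $\psi_z=0$ on $\cZ$ and $\partial_{\mathbf n}\sum_i\log z(p_i)<0$.
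\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The nonround case.} Let $\mathcal N$ be the set of smooth positive $z$ with $\int zPz=\int zf(z)$. On $\mathcal N$ we have $I(z)=\frac a2\int z^{p+1}$, and the Yamabe quotient is $n(n-1)(\int z^{p+1})^{2/n}$. Hence the set $\mathcal M$ where $I|_{\mathcal N}$ is minimal consists of the Yamabe minimizers that solve $Pz=f(z)$. The theorem of Aubin and Schoen \cite{Aubin,Schoen84,LP} says that $Y(M,[g])<Y(\Sph^n)$ and that $\mathcal M\ne\emptyset$. If $\mathcal M$ were unbounded in $L^\infty$, rescaling at maxima would give a positive solution on $\R^n$ with $\int z^{p+1}<|\Sph^n|$. But every positive solution on $\R^n$ defines the unit round metric \cite{CGS}. By elliptic estimates and the strong maximum principle, $\mathcal M$ is therefore compact in $C^{2,\alpha}$.

Fix $\kappa>\sup_{z\in\mathcal M}\max f'(z)$. The space $C_c^\infty(M\setminus\Lambda)$ is dense in $L^2$, and $H^1\subset L^2$ is compact. So there is a finite-dimensional $V\subset C_c^\infty(M\setminus\Lambda)$ such that $\int\phi P\phi\ge\kappa\int\phi^2$ for all $\phi\perp V$. Put
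$$
V_z=\{\psi\in V:z\perp\psi\},\qquad
\cZ'=\{z\in C^{2,\alpha}(M):z>0,\ f'(z)<\kappa,\ Pz-f(z)\in V_z\}.
$$
Then $\mathcal M\subset\cZ'\subset\mathcal N$. For $z\in\cZ'$, the bilinear form $b$ of $P-f'(z)$ is positive definite on $V^\perp$, while $b(z,z)=(1-p)\int zf(z)<0$. Thus $V_z$ is a hyperplane in $V$, and $V_z^\perp=V^\perp\oplus\R z$. If $\phi=\phi_0+\mu z$ is as in (b), then $b(\phi,\phi_0)=b(\phi,z)=0$. Hence $b(\phi_0,\phi_0)=\mu^2b(z,z)$, which forces $\phi=0$.

View $\cZ'$ as the zero set of $(z,\psi)\mapsto(Pz-f(z)-\psi,\int z\psi)$ on an open subset of $C^{2,\alpha}\times V$. Append to the differential of this map the component $(\dot z,\dot\psi)\mapsto(\psi'\mapsto\int\dot z\psi')\in V_z^*$. The resulting operator has index zero. On its kernel $\dot z\perp V_z$, so $\int z\dot\psi=-\int\dot z\psi=0$, and (b) gives $\dot z=0$ and $\dot\psi=0$. It is thus an isomorphism. Consequently $\cZ'$ is a smooth finite-dimensional manifold satisfying (a).

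Take a compact neighborhood of $\mathcal M$ in $\cZ'$. By Sard's theorem, $I|_{\cZ'}$ has a regular value $c>\min I$ below all its values on the frontier of this neighborhood. Let $\cZ$ be the part of the neighborhood where $I\le c$.

\emph{The round case.} Let $\cZ$ be the $(n+1)$-dimensional ball of solutions
$$
z(y)=(\cosh r-\sinh r\;\xi\cdot y)^{-a},\qquad \xi\in\Sph^n,\quad 0\le r\le r_0.
$$
After a M\"obius transformation, $P-f'(z)$ becomes $-\Delta-n$. Its kernel is therefore $T_z\cZ$, which consists of analytic functions. Put $V_z=\chi T_z\cZ$, where $0\le\chi\in C_c^\infty(M\setminus\Lambda)$ is not zero. Since $\int\chi J^2>0$ for $0\ne J\in T_z\cZ$, (a) holds. In (b), testing $(P-f'(z))\phi=\chi J$ with $J$ gives $J=0$. Then $\phi\in T_z\cZ$ and $\int\chi\phi^2=0$, so $\phi=0$. Finally,
$$
-\frac1a\partial_r\log z(y)=\frac{\tanh r-\xi\cdot y}{1-\tanh r\;\xi\cdot y}
$$
is at least $-1$, and it tends to $1$ as $r\to\infty$, uniformly for $y$ away from $\xi$. At most one $p_i$ is close to $\xi$. As $k\ge3$, (c) holds for large $r_0$.
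\end{proof}

Consider charts $x$ centered at $p_i$ in which $g(p_i)$ is a multiple of the Euclidean metric $\delta$. In such a chart $(\det g)^{-1/n}g=e^h$, where $h$ is symmetric and trace-free and $h(0)=0$. Write $\cK X=\mathcal L_X\delta-\frac2n(\diver X)\delta$.

\begin{lemma}\label{lem:chart}
At each $p_i$ there are such a chart, a number $d\in(0,a/2]$ and a tensor $H$ for which $h-H$ vanishes to order greater than $d$, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d=a/2$ and $H=0$;
\item $H$ is a trace-free homogeneous polynomial of degree $d$, and $H\ne\cK X$ for every smooth vector field $X$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ vanishes to order greater than $a/2$ in some chart, (i) holds. Otherwise choose a chart in which the order $d$ is maximal, and let $H$ be the leading term. If $H=\cK X$, we may replace $X$ by its Taylor term of degree $d+1$. Pulling back by $x\mapsto x-X(x)$ turns $e^h$ into $\delta+H-\mathcal L_X\delta+O(|x|^{d+1})$. This is conformal to $\delta+O(|x|^{d+1})$, contrary to maximality.
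\end{proof}

On the sphere we use stereographic charts, so that $h=0$. After dilating the charts, the sets $\{|x|\le1\}$ are disjoint from one another and from the supports of the $V_z$. Put $t=-\log|x|$ and $\theta=x/|x|$, and regard $h$ and $H$ as endomorphism fields. Fix a conformal metric $\hat g$ on $\hat M=M\setminus\Lambda$ that equals $\gamma e^h$ on each end $\{t\ge0\}$. It is complete, and its volume form on the ends is $dt\,d\theta$. From now on $P$ and $I$ refer to $\hat g$. We drop the index $i$ when working on one end.

Let $|\cdot|_2$ denote the pointwise norm of the $2$-jet with respect to $\gamma$. For some $d'\in(d,2d]$,
\begin{equation}\label{eq:end}
|h|_2\le Ce^{-dt},\qquad |h-H|_2\le Ce^{-d't},\qquad z=A(z)e^{-at}\bigl(1+O(e^{-t})\bigr).
\end{equation}
Here $z\in\cZ$, and $A(z)$ is a fixed positive multiple of the value $z(p_i)$ in the metric $g$. The last expansion may be differentiated.

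\section{Bubbles and the geometric coefficient}\label{sec:bubbles}

Let $P_h$ be the conformal Laplacian of $\gamma e^h$, so that $P_0=-\partial_t^2-\Delta_\theta+a^2$. Expand
$$
P_h=P_0+P_h^{(1)}+P_h^{(2)}+O(|h|_2^3),
$$
where the coefficients of $P_h^{(m)}$ are homogeneous of degree $m$ in the $2$-jet of $h$. For trace-free $h$ the volume form is fixed, so all these operators are symmetric.

For $\tau\in\R$ and $\zeta\in\R^n$, put $\rho=1+|\zeta|^2$ and
$$
U=U_{\tau,\zeta}=\Bigl(\tfrac12e^{t-\tau}+\tfrac12\rho\,e^{\tau-t}-\zeta\cdot\theta\Bigr)^{-a}.
$$
This is the cylindrical form of the Euclidean bubble of width $\lambda=e^{-\tau}/\rho$ and center $\lambda\zeta$. Thus $P_0U=f(U)$, and $g_U=U^{2/a}\gamma$ is a unit round metric. For bounded $\zeta$ we have $U\asymp e^{-a|t-\tau|}$, every derivative of $U$ in the variables or parameters is $O(U)$, and
\begin{equation}\label{eq:tails}
U=\begin{cases}2^ae^{-a(t-\tau)}\bigl(1+O(e^{\tau-t})\bigr),&t\ge\tau,\\
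2^a\rho^{-a}e^{a(t-\tau)}\bigl(1+O(e^{t-\tau})\bigr),&t\le\tau.\end{cases}
\end{equation}
These expansions may be differentiated in the variables and parameters. Note that the first leading term does not involve $\zeta$.

The map $\phi\mapsto\phi/U$ identifies $H^1(\cC)$ with $H^1(\Sph^n)$. So the kernel of $L_U=P_0-f'(U)$ in $H^1(\cC)$ is spanned by the parameter derivatives of $U$; we call its elements Jacobi fields. Fix a nonzero $0\le\chi\in C_c^\infty(-1,1)$ and let $V_U=\{\chi(t-\tau)J:J\text{ a Jacobi field}\}$. As in the round case of Lemma~\ref{lem:background}, the Jacobi fields pair nondegenerately with $V_U$, and
\begin{equation}\label{eq:nondeg}
\phi\in H^1(\cC),\quad \phi\perp V_U,\quad L_U\phi\in V_U\quad\Longrightarrow\quad\phi=0.
\end{equation}

The round metric is a critical point of $\cS(\tilde g)=\int(R_{\tilde g}-(n-1)(n-2))\,dV_{\tilde g}$, and
\begin{equation}\label{eq:EH}
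I_{\gamma e^h}(u)=\tfrac12c_n\,\cS(u^{2/a}\gamma e^h).
\end{equation}
Hence $\int UP_h^{(1)}U=0$ for compactly supported trace-free $h$. Differentiating in the parameters gives
\begin{equation}\label{eq:orth}
\int_{\cC}JP_h^{(1)}U=0\qquad\text{for every Jacobi field }J.
\end{equation}
Since $d<a$, this extends by cutoff to all trace-free $h$ on $\cC$ with $|h|_2\le Ce^{-dt}$.

In particular \eqref{eq:orth} holds for the tensor $H$ of Lemma~\ref{lem:chart}, and $P_H^{(1)}U$ decays exponentially at both ends of $\cC$. The operator $L_U:H^2(\cC)\to L^2(\cC)$ is a compact perturbation of the invertible operator $P_0$. So there is a unique $w=w_{\tau,\zeta}\in H^2(\cC)$ with
\begin{equation}\label{eq:w}
L_Uw=-P_H^{(1)}U,\qquad w\perp V_U.
\end{equation}
It depends smoothly on the parameters in every $H^m(\cC)$. Moreover,
\begin{equation}\label{eq:wdecay}
w_{\tau,\zeta}(t,\theta)=e^{-d\tau}w_{0,\zeta}(t-\tau,\theta),\qquad |w_{0,\zeta}|_2\to0\ \text{ as }|t|\to\infty,
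\end{equation}
locally uniformly in $\zeta$. Define
\begin{equation}\label{eq:E}
E(\tau,\zeta)=\int_{\cC}\Bigl(\tfrac12UP_H^{(2)}U+wP_H^{(1)}U+\tfrac12wL_Uw\Bigr).
\end{equation}
By \eqref{eq:w}, this integral is stationary in $w$. Therefore, for a parameter derivative $\partial$,
\begin{equation}\label{eq:dE}
\partial E=\int_{\cC}\partial U\Bigl(P_H^{(2)}U+P_H^{(1)}w-\tfrac12f''(U)w^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:sign}
We have $E=-e^{-2d\tau}\rho^{-2d}F(\zeta)$. In case \textup{(i)} of Lemma~\ref{lem:chart}, $F=0$. In case \textup{(ii)}, $F$ is an everywhere positive polynomial of degree at most $2d$.
\end{lemma}

\begin{proof}
Case (i) is clear. For case (ii) we use two classical facts about the unit sphere; see \cite[Chapter 4, in particular Theorem 4.60]{Besse} or \cite[Lectures 1 and 3]{Via}. First, every trace-free $h$ splits as $h^{\TT}+\cK X$ with $h^{\TT}$ trace-free and divergence-free. Here $\cK$, viewed with values in endomorphisms, is conformally invariant. The operator $\cK^*\cK$ is elliptic, so $X$ can be chosen with $\|X\|_{H^2}\le C\|h\|_{H^1}$. Second, Lie derivatives lie in the null space of the Hessian $\cS''$, pure trace tensors are $\cS''$-orthogonal to $h^{\TT}$, and
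$$
\cS''(h^{\TT},h^{\TT})=-\frac12\int_{\Sph^n}\bigl(|\nabla h^{\TT}|^2+2|h^{\TT}|^2\bigr).
$$

Let $E(h,w)$ be the integral in \eqref{eq:E} for arbitrary $h$ and $w$. When both have compact support, it is the coefficient of $s^2$ in $I_{\gamma e^{sh}}(U+sw)$. The corresponding variation of $g_U$ is $h+\frac{2w}{aU}g_U$, so \eqref{eq:EH} gives
\begin{equation}\label{eq:hessian}
\frac4{c_n}E(h,w)=\cS''(h^{\TT},h^{\TT})+\cS''(\varphi g_U,\varphi g_U),\qquad
\varphi=\frac{2w}{aU}-\frac2n\diver_{g_U}X.
\end{equation}
Both sides are continuous in $w\in H^1(\cC)$ and in $h$ for the norm $(\int_{\cC}|h|_2^2U^2)^{1/2}$, which controls the $H^1(\Sph^n)$ norm. This norm is finite for $H$ because $d<a$. So \eqref{eq:hessian} holds for $h=H$ and all $w\in H^1(\cC)$. For the solution of \eqref{eq:w}, $\varphi$ is a critical point of the last quadratic form, which therefore vanishes. Thus $E=\frac{c_n}4\cS''(H^{\TT},H^{\TT})$.

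If $H^{\TT}=0$, then $H=\cK X$, and $X$ is smooth near $x=0$ by ellipticity. This is excluded in case (ii), so $E<0$. Finally, the substitution $x=\lambda(y+\zeta)$ turns $g_U$ into the fixed metric $4(1+|y|^2)^{-2}dy^2$, and it turns $H$ into $\lambda^dH(y+\zeta)$. As $E$ is quadratic in this tensor, it has the stated form.
\end{proof}

The next lemma will keep the centers $\zeta$ in a ball.

\begin{lemma}\label{lem:milnor}
Let $T=(F+\mu)\rho^{-2d}$, where $\mu\ge0$, and $\mu>0$ if $F=0$. There is $R_0$, independent of $\mu$, such that $\nabla T(\zeta)\notin[0,\infty)\zeta$ whenever $|\zeta|\ge R_0$.
\end{lemma}

\begin{proof}
Since $\nabla\rho^{-2d}$ is a negative multiple of $\zeta$, it suffices to treat $F>0$ and $\mu=0$. Then $T$ is rational and positive, and $T\to0$ at infinity. The set where $\nabla T\in[0,\infty)\zeta$ is semialgebraic. The curve selection lemma \cite[Lemma 3.1]{Milnor} says that a point in the closure of a semialgebraic set is the endpoint of an analytic arc otherwise contained in the set. If our set were unbounded, this lemma, applied after inversion, would give a curve in it along which $|\zeta|$ increases to infinity. Then $T$ would be nondecreasing along that curve, which is impossible.
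\end{proof}

\section{Finite towers solving a projected equation}\label{sec:projected}

We place $N\ge2$ bubbles on each end. The parameters are $z\in\cZ$ and, for each end and each $1\le j\le N$, a center $|\zeta_j|\le R_0$ and a number $|s_j|\le S_0$. The constants $R_0,S_0$ are fixed in Section~\ref{sec:reduction}. For small $\eps>0$ put
$$
\nu_1=d,\qquad \nu_j=a/2\quad(j\ge2),\qquad
\tau_0=0,\qquad \tau_j=\tau_{j-1}+\nu_j^{-1}\log(1/\eps)+s_j.
$$
Let $m_j=(\tau_{j-1}+\tau_j)/2$ and $\tau_{N+1}=m_{N+1}=\infty$. \emph{All symbols $O$ and $o$ below refer to $\eps\to0$. They, and all constants, are uniform in $N$, in the indices and in the parameters.} We have
\begin{equation}\label{eq:scales}
e^{-a(\tau_j-m_j)}=O(\eps),\qquad e^{-d\tau_1}=O(\eps),\qquad
\sum_{j\ge2}e^{-d\tau_j}=o(\eps),\qquad\sum_{j\ge1}e^{-dm_j}=o(1).
\end{equation}

Write $U_j=U_{\tau_j,\zeta_j}$ and $V_j=V_{U_j}$, and set $U_0=z$ and $V_0=V_z$. Let $\cV$ be the direct sum of $V_0$ and of the $V_j$ on all ends. Only the first bubble on each end is corrected: put $(H_1,w_1)=(H,w_{\tau_1,\zeta_1})$, and $(H_j,w_j)=(0,0)$ for $j\ne1$. Fix a smooth $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty]$. Define $W=z$ off the ends, and on each end
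\begin{equation}\label{eq:W}
W=\eta(\tau_1-t)z+\sum_{j=1}^N\eta(t-\tau_{j-1})\,\eta(\tau_{j+1}-t)\,(U_j+w_j).
\end{equation}
At most two summands are nonzero at any point, and $W=U_j+w_j$ on the support of $V_j$.

Divide $\hat M$ into the cells $\Omega_j=\{m_j\le t\le m_{j+1}\}$ and the remaining compact region $\Omega_0$. A statement holds \emph{near $\tau_j$} if, for each fixed $\ell$, it holds on $\{|t-\tau_j|\le\ell\}$; for $j=0$ we mean on each compact subset of $\hat M$. Put $\rho_j=1+|\zeta_j|^2$ and
$$
A_1=A(z),\qquad A_j=2^ae^{a\tau_{j-1}}\quad(j\ge2),\qquad B_j=2^a\rho_j^{-a}e^{-a\tau_j}.
$$
From \eqref{eq:end}, \eqref{eq:tails}, \eqref{eq:wdecay} and \eqref{eq:scales} we read off
\begin{gather}
|W-U_j|_2=O(\eps)\ \text{ on }\Omega_j,\qquad |W-U_j-w_j|_2=o(\eps)\ \text{ near }\tau_j,\label{eq:cell}\\
U_{j-1}=A_je^{-at}+o(\eps),\quad U_j=B_je^{at}+o(\eps),\quad W=U_{j-1}+U_j+o(\eps)\quad\text{at }t=m_j.\label{eq:neck}
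\end{gather}
The relations \eqref{eq:neck} hold in $C^1$, and their main terms are $O(\eps)$. The first two may be differentiated in the parameters.

We work in the unweighted spaces $\cX$ and $\cY$ with norms
$$
\|\phi\|_{\cX}=\sup_{y\in\hat M}\|\phi\|_{W^{2,2n}(B(y,1))},\qquad
\|\phi\|_{\cY}=\sup_{y\in\hat M}\|\phi\|_{L^{2n}(B(y,1))}.
$$
The first norm controls the $C^1$ norm.

\begin{lemma}\label{lem:residual}
$\|PW-f(W)-\psi_z\|_{\cY}=o(\eps)$.
\end{lemma}

\begin{proof}
Consider the summands of \eqref{eq:W} separately. The derivatives of the cutoffs are supported where $|U_j+w_j|_2=o(\eps)$, so the cutoffs cost $o(\eps)$. The function $z$ produces exactly $\psi_z$. For $j\ge1$, by \eqref{eq:w}, the error of $U_j+w_j$ is
$$
(P_h-P_0-P^{(1)}_{H_j})U_j+(P_h-P_0)w_j-\bigl[f(U_j+w_j)-f(U_j)-f'(U_j)w_j\bigr].
$$
For $j\ge2$ this is $O(e^{-dt}U_j)=O(e^{-d\tau_j})=o(\eps)$. For $j=1$ the three terms are $O(e^{-d'\tau_1})$, $O(e^{-dt}|w_1|_2)$ and $O(\eps^{\min(2,p)})$. Each is $o(\eps)$, the second by \eqref{eq:wdecay}.

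It remains to estimate the interaction. On $\Omega_j$ we have $W=U_j+w_j+v$, where $v=O(\eps)$ is the neighboring summand. Then
$$
|f(W)-f(U_j+w_j)-f(v)|\le C(U_j+\eps)^{p-1}|v|.
$$
This is $o(\eps)$, because $v=o(\eps)$ near $\tau_j$ and $U_j$ is small far from $\tau_j$.
\end{proof}

\begin{lemma}\label{lem:linear}
For small $\eps$, the map $(\phi,\psi)\mapsto(P-f'(W))\phi-\psi$ is an isomorphism from $\{\phi\in\cX:\phi\perp\cV\}\times\cV$ onto $\cY$. Its inverse is uniformly bounded, where $\cV$ carries the supremum norm.
\end{lemma}

\begin{proof}
Up to a compactly supported potential, $P-f'(W)$ is of the form $-\Delta+q$ with $q\ge a^2/2$. The latter operator is invertible from $\cX$ to $\cY$ by the maximum principle. So our map has index zero. By local elliptic estimates, it suffices to bound $\sup(|\phi|+|\psi|)$ by the $\cY$ norm of the image.

Suppose this fails along a sequence with $\eps\to0$ and arbitrary $N$. Normalize $\sup(|\phi|+|\psi|)=1$, so that $\phi$ is bounded in $\cX$ and the image tends to zero. Center at points where $|\phi|+|\psi|\ge1/2$ and pass to a local $C^1$ limit. We obtain a bounded pair $(\phi,\psi)\ne0$ with one of the following properties:
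\begin{enumerate}
\item $(P-f'(z))\phi=\psi\in V_z$ and $\phi\perp V_z$ on $\hat M$;
\item $L_U\phi=\psi\in V_U$ and $\phi\perp V_U$ on $\cC$;
\item $P_0\phi=0$ and $\psi=0$ on $\cC$.
\end{enumerate}
In each case the potential tends to $a^2$ at infinity. Comparison with $Ce^{-a|t|/2}+\beta e^{a|t|/2}$, followed by $\beta\to0$, shows that $\phi$ decays exponentially. Hence $\phi\in H^1$. In the first case this means that $\phi\in H^1(M)$ for the original metric, and the equation holds across $\Lambda$ because points have zero capacity. Lemma~\ref{lem:background}(b), \eqref{eq:nondeg} and the positivity of $P_0$ exclude the three cases in turn.
\end{proof}

\begin{proposition}\label{prop:projected}
For small $\eps$ and every $N$, there are $u=W+\phi\in\cX$ and $\psi\in\cV$, of class $C^1$ in the parameters, such that
$$
Pu-f(u)=\psi,\qquad \phi\perp\cV,\qquad \|\phi\|_{\cX}+\sup|\psi-\psi_z|=o(\eps).
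$$
The action $\Phi=I(u)$ is finite and $C^1$ in the parameters, and $\partial\Phi=\int\psi\,\partial u$.
\end{proposition}

\begin{proof}
The function $f'$ is uniformly continuous on bounded sets. So $\phi\mapsto f(W+\phi)-f(W)-f'(W)\phi$, as a map from $\cX$ to $\cY$, has arbitrarily small Lipschitz constant on a sufficiently small fixed ball. Lemmas~\ref{lem:residual} and~\ref{lem:linear} and the contraction principle give a unique solution in that ball, with the stated bound. The implicit function theorem gives the $C^1$ dependence.

Far beyond $\tau_N$ the function $u$ is small, so it solves $-\Delta u+qu=0$ with $q\ge a^2/2$. By the same comparison as above, $u$ decays exponentially in $C^2$, locally uniformly in the parameters. Since $\partial u$ is bounded in $C^1$, we may differentiate $I(u)$ under the integral sign.
\end{proof}

As $\phi=o(\eps)$, the relations \eqref{eq:cell} and \eqref{eq:neck} hold with $u$ in place of $W$. The norm in \eqref{eq:cell} is then that of $W^{2,2n}$ on unit slabs. We write $\psi_j$ for the component of $\psi$ in $V_j$.

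\section{The derivatives of the action}\label{sec:action}

Below, $\partial_{\tau_j}$ moves the $j$th bubble alone, whereas $\partial_{s_j}=\sum_{l\ge j}\partial_{\tau_l}$ stretches the $j$th gap.

\begin{lemma}\label{lem:envelope}
Let $\partial$ be a derivative in the parameters of a single $U_j$, that is, in $(\tau_j,\zeta_j)$ if $j\ge1$ and in $z$ if $j=0$. Then
\begin{equation}\label{eq:envelope}
\partial\Phi=\int\psi_j\,\partial U_j+O(\eps\sup|\psi_j|),\qquad
\partial_{\tau_j}\Phi=-\int\psi_j\,\partial_tu\quad(j\ge1).
\end{equation}
For small $\eps$, if all these derivatives of $\Phi$ vanish, then $\psi_j=0$.
\end{lemma}

\begin{proof}
Since $w_l\perp V_l$, the constraint $\phi\perp\cV$ says that $u-U_l\perp V_l$ for every $l$. Hence $\partial u$ is orthogonal to every summand of $\cV$ other than $V_j$. Extend $\psi_j$ to nearby parameters as an element $\tilde\psi$ with constant coefficients in a smooth basis of $V_j$. Differentiating $\int(u-U_j)\tilde\psi=0$ gives
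$$
\partial\Phi=\int\psi_j\,\partial u=\int\psi_j\,\partial U_j-\int(u-U_j)\,\partial\tilde\psi .
$$
The first formula follows from \eqref{eq:cell}. For $\partial_{\tau_j}$, extend $\psi_j$ by translation and integrate by parts. The last assertion holds because the derivatives $\partial U_j$ pair nondegenerately with $V_j$, uniformly in the parameters.
\end{proof}

On each end define $G_j=e^{-2\nu_js_j}T_j(\zeta_j)$, where
\begin{equation}\label{eq:T}
T_1=(F+\mu)\rho^{-2d},\qquad T_j=2^{2a+1}a\omega\,\rho^{-a}\quad(j\ge2).
\end{equation}
Here $\mu=2^{a+1}a\omega A(z)$ if $d=a/2$, and $\mu=0$ if $d<a/2$. By Lemma~\ref{lem:sign}, every $T_j$ is positive.

\begin{proposition}\label{prop:gradient}
For $1\le j\le N$, and for $\partial=\partial_{s_j}$ or a derivative in $\zeta_j$,
\begin{equation}\label{eq:gradient}
\partial\Phi=-\eps^2\,\partial G_j+o(\eps^2).
\end{equation}
For a derivative in $z$ we have $\partial\Phi=\partial I(z)+o(1)$. In the round case, writing $G_{i,1}$ for the function $G_1$ of the $i$th end,
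\begin{equation}\label{eq:gradient-z}
\partial\Phi=-\eps^2\sum_iG_{i,1}\,\partial\log z(p_i)+o(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Put $\Gamma_j=2a\omega A_jB_j$ and $\Gamma_{N+1}=0$. Put $E_1=E(\tau_1,\zeta_1)$ and $E_j=0$ for $j\ge2$. By the definitions and Lemma~\ref{lem:sign},
\begin{equation}\label{eq:model}
\Gamma_j-E_j=\eps^2G_j+o(\eps^2)
\end{equation}
together with first derivatives. The error is $\Gamma_1=O(\eps^{a/d})$ if $j=1$ and $d<a/2$, and is zero otherwise.

\emph{Step 1: moving one bubble.} Let $j\ge1$ and let $\partial$ be a derivative in $(\tau_j,\zeta_j)$. We claim that
\begin{equation}\label{eq:one}
\partial\Phi=\partial(E_j-\Gamma_j-\Gamma_{j+1})+o(\eps^2).
\end{equation}
Write $U=U_j$, $J=\partial U$ and $v=u-U$. Since $\psi_j=o(\eps)$, Lemma~\ref{lem:envelope} gives $\partial\Phi=\int_{\Omega_j}J\psi_j+o(\eps^2)$. On $\Omega_j$ we have $\psi_j=L_Uv+P_h^{(1)}U+\mathcal R$, where
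$$
\mathcal R=(P_h-P_0-P_h^{(1)})U+(P_h-P_0)v-\bigl[f(U+v)-f(U)-f'(U)v\bigr].
$$
We integrate the three terms against $J$.

By \eqref{eq:neck}, up to $o(\eps)$ in $C^1$, the pair $(v,J)$ equals $(A_je^{-at},\partial B_j\,e^{at})$ at $t=m_j$, and it equals $(B_{j+1}e^{at},\partial A_{j+1}\,e^{-at})$ at $t=m_{j+1}$. For $j=N$ there is no second boundary term. As $L_UJ=0$,
\begin{equation}\label{eq:wronskian}
\int_{\Omega_j}JL_Uv=\Bigl[\int_{\Sph^{n-1}}(v\,\partial_tJ-J\,\partial_tv)\Bigr]_{m_j}^{m_{j+1}}
=-\partial(\Gamma_j+\Gamma_{j+1})+o(\eps^2).
\end{equation}

Next apply \eqref{eq:orth} to $\eta(t)h$, extended by zero to $\cC$. With \eqref{eq:scales} this gives
\begin{equation}\label{eq:linear-term}
\Bigl|\int_{\Omega_j}JP_h^{(1)}U\Bigr|\le C\int_{\cC\setminus\Omega_j}e^{-dt}U^2\le C\eps^2e^{-dm_j}=o(\eps^2).
\end{equation}

For the third term, distinguishing $|v|\le U/2$ from $|v|>U/2$ shows that
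\begin{equation}\label{eq:nonlinear}
U\,|f(U+v)-f(U)-f'(U)v|\le C(U^{p-1}+U)v^2.
\end{equation}
Also $|J|\le CU$ and $e^{-dt}U\le C\eps e^{-a|t-\tau_j|/2}$. So the integral of $|J\mathcal R|$ over the unit slab at $t$ in $\Omega_j$ is at most
$$
C\bigl(e^{-2dt}U^2+\eps e^{-dt}U+\eps^2(U^{p-1}+U)\bigr)\le C\eps^2e^{-\min(a/2,\,2)|t-\tau_j|}.
$$
Near $\tau_j$ we have $h=H_j+o(\eps)$ and $v=w_j+o(\eps)$, with $H_j,w_j=O(\eps)$. There
$$
\mathcal R=P_{H_j}^{(2)}U+P_{H_j}^{(1)}w_j-\tfrac12f''(U)w_j^2+o(\eps^2).
$$
Dominated convergence and \eqref{eq:dE} give $\int_{\Omega_j}J\mathcal R=\partial E_j+o(\eps^2)$. This proves \eqref{eq:one}. Since $\Gamma_{j+1}$ does not depend on $\zeta_j$, it also proves \eqref{eq:gradient} for the centers.

\emph{Step 2: stretching one gap.} Let $j\ge2$. Summing \eqref{eq:one} would lose uniformity in $N$, so we sum the exact formula in \eqref{eq:envelope} instead:
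\begin{align*}
\partial_{s_j}\Phi&=-\int_{t>m_j}(P_hu-f(u))\,\partial_tu\\
&=\frac12\int_{t=m_j}\bigl(-|\partial_tu|^2+|\nabla_\theta u|^2+a^2u^2-a^2u_+^{p+1}\bigr)
-\sum_{l\ge j}\int_{\Omega_l}\partial_tu\,(P_h-P_0)u .
\end{align*}
By \eqref{eq:neck}, the boundary integral contributes $2a^2\omega A_jB_j+o(\eps^2)=a\Gamma_j+o(\eps^2)$. In the $l$th term of the sum, write $u=U_l+O(\eps)$ and apply \eqref{eq:linear-term} to the Jacobi field $\partial_tU_l$. That term is then at most
$$
C\eps^2e^{-dm_l}+C\int_{\Omega_l}\bigl(e^{-2dt}U_l^2+\eps e^{-dt}U_l+\eps^2e^{-dt}\bigr)
\le C\bigl(\eps^2e^{-dm_l}+\eps e^{-d\tau_l}\bigr).
$$
By \eqref{eq:scales}, the sum over $l\ge2$ is $o(\eps^2)$. Hence $\partial_{s_j}\Phi=a\Gamma_j+o(\eps^2)$, which is \eqref{eq:gradient}.

For $j=1$, use $\partial_{s_1}=\partial_{\tau_1}+\partial_{s_2}$ and \eqref{eq:one}. The terms $-\partial_{\tau_1}\Gamma_2=-a\Gamma_2$ and $a\Gamma_2$ cancel, and \eqref{eq:model} gives \eqref{eq:gradient}.

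\emph{Step 3: moving the background.} Since $\psi_0=\psi_z+o(\eps)$, Lemma~\ref{lem:envelope} gives $\partial\Phi=\int\psi_z\,\partial z+o(1)=\partial I(z)+o(1)$. In the round case $\psi_z=0$ and $h=0$, and $\partial z=O(z)$ is in the kernel of $P-f'(z)$. So Step 1 applies on $\Omega_0$, with $U=z$ and without metric terms. The nonlinear term is $o(\eps^2)$ by \eqref{eq:nonlinear} and \eqref{eq:cell}. As in \eqref{eq:wronskian}, the boundary term on the $i$th end is $-\partial\Gamma_1+o(\eps^2)$, and $\partial\Gamma_1=\eps^2G_{i,1}\,\partial\log z(p_i)$. This proves \eqref{eq:gradient-z}.
\end{proof}

\section{The choice of parameters}\label{sec:reduction}

At a boundary point of a manifold with corners, call a tangent vector \emph{inward} if it does not point strictly out of any face through that point. At an interior point every vector is inward.

\begin{lemma}\label{lem:saddle}
Let $K$ be a nonempty finite product of compact manifolds, possibly with boundary. Let $Q$ be a closed cube and $\Psi\in C^1(K\times Q)$. Then there is a point at which $D\Psi(v,0)\ge0$ and $D\Psi(0,v')\le0$ for all inward vectors $v$ of $K$ and $v'$ of $Q$.
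\end{lemma}

\begin{proof}
Suppose not. At each point, a small perturbation of some $(v,0)$ or $(0,-v')$ gives a vector $X$ with $D\Psi(X)<0$ that points strictly into the faces of $\partial K\times Q$ and strictly out of the faces of $K\times\partial Q$ through that point. These conditions are open and convex, so a partition of unity gives a smooth vector field satisfying them everywhere. By compactness, $\Psi$ decreases at a definite rate along its flow. Every trajectory therefore leaves $K\times Q$ in finite time, and it does so when it first meets $K\times\partial Q$. By transversality the exit point depends continuously on the initial point. Fix $y\in K$ and send $s\in Q$ to the $Q$-component of the exit point of $(y,s)$. This retracts $Q$ onto $\partial Q$, contrary to Brouwer's theorem.
\end{proof}

Choose $R_0$ so that Lemma~\ref{lem:milnor} applies on every end. Its conclusion is obvious for $T_j$ with $j\ge2$. Then choose $S_0$ so that $2\nu_jG_j>2$ at $s_j=-S_0$ and $2\nu_jG_j<1/2$ at $s_j=S_0$, for all $z\in\cZ$ and $|\zeta_j|\le R_0$. By \eqref{eq:T}, neither choice depends on $N$ or $\eps$.

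\begin{proposition}\label{prop:balanced}
There is $\eps_0>0$ with the following property. For $\eps<\eps_0$ and every $N\ge2$, the parameters can be chosen so that all components of $\psi$ vanish except the last one, $\psi_N$, on each end.
\end{proposition}

\begin{proof}
Let $K$ be the product of $\cZ$ with the $kN$ balls $|\zeta_j|\le R_0$, and let $Q=[-S_0,S_0]^{kN}$. Apply Lemma~\ref{lem:saddle} to
$$
\Psi=\Phi-\eps^2\sum_{\rm ends}\sum_{j=1}^Ns_j=\Phi-\eps^2\sum_{\rm ends}\tau_N+\text{constant}.
$$
We use Proposition~\ref{prop:gradient} to show that the resulting point is interior.

First, $\eps^{-2}\partial_{s_j}\Psi=2\nu_jG_j-1+o(1)$ is positive at $s_j=-S_0$ and negative at $s_j=S_0$. So $|s_j|<S_0$, and $2\nu_jG_j=1+o(1)$.

Next, if $|\zeta_j|=R_0$, then $-\nabla_{\zeta_j}\Psi\in[0,\infty)\zeta_j$. By \eqref{eq:gradient}, $\nabla T_j$ is then within $o(1)$ of this ray. This contradicts Lemma~\ref{lem:milnor}, since $(z,\zeta_j)$ ranges over a fixed compact set.

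Finally, if $z\in\partial\cZ$, then $\partial_{\mathbf n}\Psi\le0$. But in the nonround case $\partial_{\mathbf n}\Psi=\partial_{\mathbf n}I+o(1)$. In the round case $aG_{i,1}=1+o(1)$ on every end, so \eqref{eq:gradient-z} gives
$$
a\eps^{-2}\partial_{\mathbf n}\Psi=-\partial_{\mathbf n}\sum_i\log z(p_i)+o(1).
$$
Both expressions are positive by Lemma~\ref{lem:background}(c).

Thus we have an interior critical point of $\Psi$. There the derivatives of $\Phi$ in $z$, and in $(\tau_j,\zeta_j)$ for $j<N$, all vanish. Lemma~\ref{lem:envelope} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The twice punctured sphere was settled in Section~\ref{sec:background}. In the other cases let $u_N$ be the function given by Propositions~\ref{prop:projected} and~\ref{prop:balanced}. It is bounded in $\cX$ independently of $N$. It solves $Pu_N=f(u_N)$ except on the slabs $|t-\tau_N|\le1$, which escape to infinity as $N\to\infty$.

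Consider the region $m_2\le t\le\tau_N$ of an end. On its part in $\Omega_j$ we have $U_j\ge c\eps$, with $c>0$ independent of $\eps$ and $N$. The only terms of $u_N$ that may be negative are $w_1$ and $\phi$, and both are $o(\eps)$ there. We now fix $\eps$ so small that $u_N\ge c\eps/2$ on this region for every $N$. Note that $m_2\le t_*$ for some $t_*$ independent of $N$.

A subsequence of $u_N$ converges in $C^1_{\rm loc}(\hat M)$ to a bounded solution of $Pu=f(u)$, with $u\ge c\eps/2$ for $t\ge t_*$ on every end. The negative part of $u$ has compact support. Testing the equation with it and using $Y(M,[g])>0$ shows that it vanishes. By the strong maximum principle and elliptic regularity, $u$ is positive and smooth.

Hence $u$ lies between two positive constants on $\hat M$. The metric $u^{2/a}\hat g$ is conformal to $g$ and has scalar curvature $a(a+1)/c_n=n(n-1)$. It is uniformly equivalent to the complete metric $\hat g$, so it is geodesically complete. Since $\hat g\asymp\dist_g(\cdot,\Lambda)^{-2}g$, its conformal factor relative to $g$ satisfies the stated bounds.
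\end{proof}

\end{document}
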